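\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\pat}{\partial}
\newcommand{\bpat}{\bar\partial}
\newcommand{\bD}{\bar D}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
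\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title[Fredholm criteria for the $\bpat_f$-Neumann problem]{Fredholm criteria for the $\bpat_f$-Neumann problem and Toeplitz $n$-tuples on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be holomorphic on a bounded domain $D\subset\CC^n$. If $\nabla f$ is continuous on $\bD$, the $\bpat_f$-Neumann problem is Fredholm exactly when $\CC^n\setminus D$ is polar near every critical point on $\pat D$. Neither pseudoconvexity nor boundary regularity is needed. If $D$ is pseudoconvex and $\nabla f$ is only bounded, the problem is Fredholm exactly when the valence of $\nabla f$ near $0$ is bounded and is maximal outside a polar set. This determines the essential spectrum of every analytic Toeplitz $n$-tuple on the Bergman space of such a domain. The cohomology is then concentrated in degree $n$ if and only if the normalized closure of the graph of $\nabla f$ has rational singularities over $0$, and this can fail.
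\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded domain in $\CC^n$, and let $f$ be a holomorphic function on $D$ whose gradient $F=(f_1,\dots,f_n)$ is bounded. Two complexes are attached to these data.

One is the Koszul complex $(B^*(D),\pat f\wedge)$ of square integrable holomorphic forms. The Toeplitz $n$-tuple $T_F$ of multiplications by $f_1,\dots,f_n$ on the Bergman space $B^0(D)$ is called Fredholm if this complex has finite dimensional cohomology. Eschmeier and Putinar \cite{EP1,EP2} proved that the Taylor spectrum of $T_F$ is $\overline{F(D)}$ when $D$ is pseudoconvex. For smooth strongly pseudoconvex $D$ they proved that the essential spectrum is the cluster set of $F$ at $\pat D$. Index formulas for symbols holomorphic near $\bD$ are given in \cite{EP2,KN}, and Hardy space analogues in \cite{AS,WZ}. For $n=1$ the essential spectrum on an arbitrary bounded domain was found by Axler, Conway and McDonald \cite{ACM} and by Axler \cite{Ax}. Their answer involves discarding the part of the boundary that has zero capacity.

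The other is the $L^2$ complex of the operator $\bpat_f=\bpat+\pat f\wedge$ of a Landau--Ginzburg model. On complete manifolds its Hodge theory is developed in \cite{Fa,LW,FW}. Wen and Fan \cite{WF} introduced the Neumann problem for its Laplacian $\Delta_f$ on a domain. Write $\HH^*=\ker\Delta_f$. We call the $\bpat_f$-Neumann problem \emph{Fredholm} if $\dim\HH^*<\infty$ and the strong Hodge decomposition
\begin{equation}\label{hodge}
L^2(D)=\HH^*\oplus\im\bpat_f\oplus\im\bpat_f^*
\end{equation}
holds. The main theorem of \cite{WF} says that the problem is Fredholm when $D$ is smooth and strongly pseudoconvex, $f$ is holomorphic near $\bD$, and no critical point lies on $\pat D$. In that case $\HH^*$ is the Jacobian ring, placed in degree $n$. A remark in \cite{WF} extends this to smooth weakly pseudoconvex domains. More recently, Zhang \cite{Zh} studied subelliptic estimates for the problem on a class of Lipschitz pseudoconvex domains.

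We replace these sufficient conditions by necessary and sufficient ones. A set is \emph{polar} if it is polar for classical potential theory in $\mathbb R^{2n}$. The \emph{essential boundary} $\pat_eD$ consists of the points $p\in\pat D$ such that $\BB\setminus D$ is nonpolar for every ball $\BB$ about $p$. The set $\tilde D=\bD\setminus\pat_eD$ is open, its boundary is $\pat_eD$, and $F$ extends holomorphically to it (Lemma \ref{remove}). If $D$ is the interior of $\bD$, then $\pat_eD=\pat D$ and $\tilde D=D$. For an open set $U$ put
$$
\Jac(f,U)=\bigoplus_{a\in U,\ F(a)=0}\OO_{\CC^n,a}/(f_1,\dots,f_n).
$$
Our first result imposes no further condition on the domain.

\begin{thm}\label{thmA}
Let $D\subset\CC^n$ be any bounded domain, and suppose that $F$ extends continuously to $\bD$. The $\bpat_f$-Neumann problem is Fredholm if and only if $F$ has no zero on $\pat_eD$. In this case $\HH^k=0$ for $k\ne n$ and $\HH^n\cong\Jac(f,\tilde D)$.
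\end{thm}

If $F$ is only bounded, the criterion takes a different form. We say that $F$ has \emph{stable valence} $\mu\in\{0,1,2,\dots\}$ at $\lambda\in\CC^n$ if there is a ball $V$ about $\lambda$ such that
$$
\#F^{-1}(w)\le\mu\quad\text{for all }w\in V,\qquad\text{with equality outside a polar set.}
$$

\begin{thm}\label{thmB}
Let $D\subset\CC^n$ be any bounded pseudoconvex domain, and let $F$ be bounded. The following are equivalent:
\begin{enumerate}
\item the $\bpat_f$-Neumann problem is Fredholm;
\item the Toeplitz $n$-tuple $T_F$ is Fredholm;
\item $F$ has stable valence $\mu$ at $0$, for some $\mu$.
\end{enumerate}
If they hold, then $\HH^k=0$ for $k>n$ and $\sum_k(-1)^{n-k}\dim\HH^k=\mu$. Moreover, the closure $\bar\Gamma$ of the graph of $F$ is an analytic set over a neighborhood of $0$, and $\HH^*$ is concentrated in degree $n$ if and only if the normalization of $\bar\Gamma$ has at most rational singularities at the points over $0$.
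\end{thm}

Thus the essential spectrum $\sigma_e(T_F)$ is the set of points at which $F$ has no stable valence. Under mild assumptions this is again the cluster set. We say that $D$ has \emph{continuous boundary} if every $p\in\pat D$ admits a ball $\BB$ about $p$, a unit vector $\nu$ and $t_0>0$ such that
\begin{equation}\label{segment}
z+t\nu\in D\qquad\text{for }z\in\bD\cap\BB,\ 0<t<t_0 .
\end{equation}
This holds if $D$ is locally the region above the graph of a continuous function.

\begin{cor}\label{corC}
Let $D$ be a bounded pseudoconvex domain that is hyperconvex or has continuous boundary, and let $F$ be bounded. The problem is Fredholm if and only if $\liminf_{z\to\pat D}|F(z)|>0$, and then $\HH^*=\HH^n\cong\Jac(f,D)$. In particular, $\sigma_e(T_F)$ is the cluster set of $F$ at $\pat D$.
\end{cor}

One may also ask for the decomposition \eqref{hodge} alone, allowing $\HH^*$ to be infinite dimensional.

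\begin{thm}\label{thmD}
Let $D$ be a bounded domain with continuous boundary, not necessarily pseudoconvex. Let $f$ be holomorphic near $\bD$ with isolated critical points. Then \eqref{hodge} holds if and only if $f$ has no critical point on $\pat D$.
\end{thm}

The sufficiency statements combine the Koszul homotopy of \cite{LLS,WF} with localization along $F$, in the spirit of \cite{EP1,EP2}. The main new step is necessity, Theorem \ref{nec}, which holds for every bounded $D$ and every bounded $F$. There we take a holomorphic family of cocycles for the complexes dual to those of $F-w$, and substitute $w=F(z)$. The result is a nonzero holomorphic function with zero Dirichlet boundary values, which forces the relevant part of the boundary to be polar.

It is natural to hope that stable valence is also sufficient on every bounded domain. This is false: Example \ref{ex1} shows that continuity of $F$ and pseudoconvexity of $D$ cannot both be dropped. In that generality we have only the necessary condition. Example \ref{ex2} is a Fredholm problem on a pseudoconvex domain in $\CC^3$ with $\HH^2\neq0$, for which the cluster set formula fails. Example \ref{ex3} shows that Theorem \ref{thmD} needs a hypothesis on the boundary.

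\begin{rem}
The proofs use neither the connectedness of $D$ nor the fact that $F$ is a gradient. They apply to any $n$-tuple of bounded holomorphic functions on a bounded open set. We do not treat unbounded gradients or boundary regularity of the Green operator.
\end{rem}

\begin{notn}
Brackets are graded commutators. We write $dz=dz_1\wedge\dots\wedge dz_n$. The ring of germs at $0$ of holomorphic functions of $w\in\CC^n$ is $\OO_n$. The smooth compactly supported forms on $U$ are denoted by $\A_c(U)$, and $W^1_0(U)$ is the closure of $C_c^\infty(U)$ in the $L^2$ Sobolev space of order one.
\end{notn}

\section{The $\bpat_f$-Neumann problem on an arbitrary domain}

\subsection{Hilbert complexes}

Let $U\subset\CC^n$ be bounded and open. We denote by $L^2(U)$ the space of square integrable forms, graded by total degree, with the forms $dz^I\wedge d\bar z^J$ pointwise orthonormal. For a bounded holomorphic map $G=(g_1,\dots,g_n)$ put
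$$
\tau_G=\sum_jg_j\,dz_j\wedge,\qquad \bpat_G=\bpat+\tau_G .
$$
Thus $\|\tau_G\|=\sup|G|$ and $\bpat_f=\bpat_F$. The operator $\bpat_G$ is given its maximal domain $\{u\in L^2(U):\bpat u\in L^2(U)\}$. As in \cite{WF}, $\Delta_f=\bpat_f\bpat_f^*+\bpat_f^*\bpat_f$, where $\bpat_f^*$ is the Hilbert space adjoint. We also need the closure $\bpat^c_G$ of the restriction of $\bpat_G$ to $\A_c(U)$. Both domains are independent of $G$ and split by bidegree. Since $\|\nabla g\|=2\|\bpat g\|$ for test functions, the $(n,0)$ part of $\Dom\bpat^c_G$ is $W^1_0(U)\,dz$.

These are Hilbert complexes: $d$ is a closed densely defined operator of degree one on a finitely graded Hilbert space $\EE$, and $d^2=0$. We recall the standard facts from \cite{BL}. Let $\HH=\ker d\cap\ker d^*$, with orthogonal projection $P$. The strong Hodge decomposition holds if and only if $\im d$ is closed, or equivalently $\im d^*$ is closed. The cohomology is finite dimensional if and only if $\im d$ is closed and $\dim\HH<\infty$.

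Suppose that $\im d$ is closed. Let $K$ be the inverse of $d:\Dom d\cap(\ker d)^\perp\to\im d$, extended by zero on $(\im d)^\perp$. It is bounded from $\EE$ to $\Dom d$ with the graph norm, and
$$
[d,K]=1-P\ \text{ on }\Dom d,\qquad K^2=KP=PK=0 .
$$
In particular the cohomology is isomorphic to $\HH$. We use the homological perturbation lemma in the following form.

\begin{lem}\label{hpl}
Suppose that $\im d$ is closed. Let $b$ be a bounded operator of degree one that preserves $\Dom d$, with $(d+b)^2=0$ and $1+bK$ invertible. Put
$$
K_b=K(1+bK)^{-1},\quad i_b=(1-K_bb)|_{\HH},\quad p_b=P(1+bK)^{-1},\quad d_b=Pb\,i_b .
$$
Then $d_b^2=0$, the maps $i_b$ and $p_b$ are chain maps between $(\HH,d_b)$ and $(\Dom d,d+b)$, and
$$
p_bi_b=1,\qquad 1-i_bp_b=[d+b,K_b].
$$
If $b$ depends holomorphically on parameters, so do these operators, with $K_b$ and $i_b$ regarded as maps into $\Dom d$ with the graph norm.
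\end{lem}

\begin{proof}
The operator $(1+bK)^{-1}=1-bK_b$ preserves $\Dom d$. So the algebraic perturbation lemma \cite{Cr} applies to the complex $(\Dom d,d)$ and gives the identities. The last assertion is clear from the formulas.
\end{proof}

\begin{lem}\label{dual}
If $\bpat_F$ has finite dimensional cohomology, then so does $\bpat^c_{-F}$.
\end{lem}

\begin{proof}
For $u\in\Dom\bpat_F$ of degree $k$ and $v\in\A_c(D)$,
$$
\int_D\bpat_Fu\wedge v=(-1)^{k+1}\int_Du\wedge\bpat_{-F}v .
$$
The adjoint of a maximal operator is the closure of its formal adjoint on $\A_c(D)$. Hence the conjugate linear Hodge star transforms $\bpat_F^*$ into $\bpat^c_{-F}$, up to a sign in each degree. So $\bpat^c_{-F}$ has closed range and a finite dimensional harmonic space.
\end{proof}

\subsection{Polar sets}

Polar sets are the sets of zero Sobolev $(1,2)$-capacity. We need the following classical facts. See \cite[Chapters 2, 4 and 10]{HKM} and \cite[Chapter 5]{AG}, and \cite{Le} for plurisubharmonic functions.

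\begin{itemize}
\item[(P1)] Polarity is preserved by countable unions and by local biholomorphisms. Polar sets have zero Hausdorff measure in dimension $2n-1$. Sets of $\sigma$-finite $(2n-2)$-measure are polar. In particular, holomorphic images in $\CC^n$ of analytic sets of dimension less than $n$ are polar.
\item[(P2)] Let $E$ be polar and relatively closed in an open set $U$. Then $W^1_0(U\setminus E)=W^1_0(U)$, and $U\setminus E$ is connected if $U$ is. A plurisubharmonic function on $U\setminus E$ that is bounded above extends plurisubharmonically to $U$, with the same bound.
\item[(P3)] Let $u\in W^1_0(U)$. If the zero extension of $u$ agrees almost everywhere with a continuous function $h$ on $\CC^n$, then $\{h\ne0\}\setminus U$ is polar.
\end{itemize}

\begin{lem}\label{remove}
If $E$ is polar and relatively closed in $U$, the maximal operators $\bpat$ on $L^2(U)=L^2(U\setminus E)$ coincide. In particular, $L^2$ holomorphic functions extend across $E$, and the $\bpat_F$-complexes of $D$ and $\tilde D$ are the same.
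\end{lem}

\begin{proof}
The weak equation $\bpat u=v$ on $U\setminus E$ can be tested against forms with coefficients in $W^1_0(U\setminus E)$. By (P2) these include $\A_c(U)$. Finally, $\tilde D\setminus D$ is a countable union of polar sets.
\end{proof}

\section{Koszul complexes, localization and finite dimensionality}

\subsection{Localization}

The derivatives of $F$ may be unbounded, so we allow a change of metric. Let $\omega$ be a K\"ahler metric on $U$. Write a form as $u=\sum_Idz^I\wedge u_I$, with $u_I$ of type $(0,*)$. Let $L^2(U,\omega)$ be the space with squared norm
$$
\sum_I\int_U|u_I|^2_\omega\,dV,
$$
where $dV$ is Lebesgue measure. Up to a constant, each summand is the squared $L^2$ norm of the $(n,*)$-form $dz\wedge u_I$ for the metric $\omega$ and its volume form. For $\omega=i\pat\bpat|z|^2$ we recover $L^2(U)$. Again $\bpat_G$ has its maximal domain.

The next lemma is a variant of the homotopy in \cite{LLS,WF}. The underlying Koszul method goes back to H\"ormander \cite{Ho}. Supports are taken relative to $U$.

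\begin{lem}\label{homotopy}
Let $\rho,s_1,\dots,s_n$ be bounded smooth functions on $U$ such that $|\bpat\rho|_\omega$ and $|\bpat s_j|_\omega$ are bounded, and $|\sum s_jg_j|\ge c>0$ on $\supp(1-\rho)$. Then there are smooth bundle endomorphisms $R$ and $T$, bounded on $L^2(U,\omega)$ and preserving $\Dom\bpat_G$, with
$$
[\bpat_G,R]=1-T,\qquad T=0\ \text{ outside }\supp\rho .
$$
Restriction to any open set $U'$ with $\supp\rho\subset U'\subset U$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $\iota_j$ be contraction with $\pat/\pat z_j$, and let $\iota=\sum s_j\iota_j$. The operator
$$
\Theta=[\bpat_G,\iota]=\sum_js_jg_j+\sum_j\bpat s_j\wedge\iota_j
$$
has order zero and commutes with $\bpat_G$. The last sum is nilpotent. So $\Theta$ is invertible near $\supp(1-\rho)$, with uniformly bounded inverse, and there $[\bpat_G,\iota\Theta^{-1}]=1$. Put
$$
R=(1-\rho)\iota\Theta^{-1},\qquad T=\rho+\bpat\rho\wedge\iota\Theta^{-1}.
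$$
The identity $[\bpat_G,R]=1-T$ holds on distributions and implies $[\bpat_G,T]=0$. Hence $R$ and $T$ preserve the maximal domain. Applying $T$ on $U'$ and extending by zero gives a homotopy inverse of restriction.
\end{proof}

For the Euclidean metric, the following quasi-isomorphism is due to Wen and Fan \cite{WF}.

\begin{pro}\label{bergman}
Let $U$ be bounded and pseudoconvex, and let $\omega=i\pat\bpat\phi$ be a K\"ahler metric with $\phi$ bounded. The inclusion of $(B^*(U),\tau_G)$ into $(L^2(U,\omega),\bpat_G)$ has a bounded homotopy inverse. Hence the two complexes have the same cohomology, and the second has closed range if the first does.
\end{pro}

\begin{proof}
We use the H\"ormander--Demailly estimate \cite[Chapter VIII, Theorem 6.1]{De}, which does not require $\omega$ to be complete. For $q\ge1$, it says that every $\bpat$-closed $(n,q)$-form $v$ that is square integrable for $\omega$ and the weight $e^{-\phi}$ equals $\bpat u$ with $\|u\|^2\le\|v\|^2/q$. Since $\phi$ is bounded, $\bpat$ has closed range in $L^2(U,\omega)$, and its harmonic space is $B^*(U)$.

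Apply Lemma \ref{hpl} with $d=\bpat$ and $b=\tau_G$. Here $K$ has bidegree $(0,-1)$. So $bK$ is nilpotent, $i_b$ is the inclusion, and $d_b=\tau_G$. If $d_b$ has closed range and $u$ is a limit of exact forms, then $p_bu$ is exact, and therefore so is $u$.
\end{proof}

\begin{cor}\label{value}
Let $G$ be bounded and holomorphic on a ball $\BB$, and let $G(a)=0$ with $a\in\BB$. If $h\in B^0(\BB)$ and $h\,dz$ is $\bpat_G$-exact in $L^2(\BB)$, then $h(a)=0$.
\end{cor}

\begin{proof}
By Proposition \ref{bergman}, $h\in\sum g_jB^0(\BB)$.
\end{proof}

Now put
$$
U_r=\{z\in D:|F(z)|<r\},\qquad \MM=\varinjlim_{r\to0}B^0(U_r).
$$
The rule $\varphi\cdot h=\varphi(F)h$ makes $\MM$ an $\OO_n$-module. The cohomology of its Koszul complex for $w_1,\dots,w_n$ is $\Tor^{\OO_n}_{n-k}(\MM,\CC)$ in degree $k$.

\begin{pro}\label{local}
Suppose that either
\begin{itemize}
\item[(a)] $D$ is pseudoconvex, or
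\item[(b)] $F$ is continuous on $\bD$ and has no zero on $\pat D$.
\end{itemize}
Then
\begin{equation}\label{tor}
H^k(L^2(D),\bpat_f)\cong\Tor^{\OO_n}_{n-k}(\MM,\CC).
\end{equation}
If moreover $\liminf_{z\to\pat D}|F|>0$, this is $\Jac(f,D)$ for $k=n$ and is zero otherwise, and the problem is Fredholm.
\end{pro}

\begin{proof}
Let $\rho=\chi(F)$, where $\chi\in C_c^\infty(\{|w|<r\})$ equals $1$ near $0$.

In case (a) take $\omega=i\pat\bpat(|z|^2+|F|^2)$ and $s_j=\bar f_j$. Since $|df_j|_\omega\le1$, Lemma \ref{homotopy} applies. Both $D$ and $U_r$ are pseudoconvex, so Proposition \ref{bergman} shows that $B^*(D)\to B^*(U_r)$ is a quasi-isomorphism. By the same proposition for the Euclidean metric, $B^*(D)$ computes the left side of \eqref{tor}.

In case (b), $U_r$ is relatively compact in $D$ for small $r$. It is pseudoconvex, being exhausted by $(r^2-|F|^2)^{-1}$. Use the Euclidean metric, and choose $s_j\in C^\infty(\CC^n)$ uniformly close to $\bar f_j$ on $\bD$. By Lemma \ref{homotopy} and Proposition \ref{bergman}, the maps $L^2(D)\to L^2(U_r)\leftarrow B^*(U_r)$ are quasi-isomorphisms.

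In both cases the maps are compatible with decreasing $r$. Direct limits are exact, so \eqref{tor} follows.

If $\liminf_{z\to\pat D}|F|>0$, the analytic set $F^{-1}(0)$ is compact, hence finite, and the $U_r$ form a neighborhood basis of it. So $\MM=\bigoplus_{F(a)=0}\OO_{\CC^n,a}$. In each summand $f_1,\dots,f_n$ is a regular sequence with finite dimensional quotient.
\end{proof}

\subsection{Finite dimensionality}

Suppose that $F$ has stable valence $\mu$ at $0$, with ball $V$. Let $V_0\subset V$ be the set of points with exactly $\mu$ preimages. On $F^{-1}(V)$ the map $F$ has finite fibers, so it is open. Given $w\in V_0$, choose disjoint neighborhoods of its preimages. Every point close to $w$ has a preimage in each of them, and so has exactly one in each and no others. Since injective holomorphic maps in equal dimensions are biholomorphic onto their images, we obtain the following.
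\begin{equation}\label{cover}
\begin{gathered}
\text{$V\setminus V_0$ is closed in $V$ and polar, $F^{-1}(V_0)$ is dense in $F^{-1}(V)$,}\\
\text{and $F$ is an unramified $\mu$-sheeted covering over $V_0$.}
\end{gathered}
\end{equation}

\begin{pro}\label{finite}
If $F$ has stable valence $\mu$ at $0$, then $\MM$ is a finitely generated $\OO_n$-module of rank $\mu$.
\end{pro}

\begin{proof}
If $\mu=0$ then $\MM=0$. Otherwise let $J=\det F'$, and choose a linear function $\ell$ that separates the points of one fiber over $V_0$. Since $V_0$ is connected, $\ell$ separates the points of each fiber over a dense open subset of $V_0$. For $h\in B^0(U_r)$ and $0\le k<\mu$ define
$$
\Tr_kh(w)=\sum_{F(a)=w}\frac{\ell(a)^kh(a)}{J(a)},\qquad w\in V_0,\ |w|<r .
$$
A change of variables gives $\|\Tr_kh\|\le C\|h\|$. By Lemma \ref{remove}, $\Tr_kh$ extends holomorphically across $V\setminus V_0$. We obtain an $\OO_n$-linear map $(\Tr_k)_k:\MM\to\OO_n^\mu$. It is injective, by Vandermonde's determinant and the openness of $F$. Since $\OO_n$ is Noetherian, $\MM$ is finitely generated, of rank at most $\mu$.

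The area formula gives $\int_{F^{-1}(V)}|J|^2\,dV<\infty$. So $J\ell^j\in\MM$ for $0\le j<\mu$. The determinant $\det(\Tr_k(J\ell^j))$ is the square of the Vandermonde determinant and is not identically zero. Hence the rank is $\mu$.
\end{proof}

\section{Necessity of stable valence}

In this section $D$ is an arbitrary bounded domain and $F$ is only assumed bounded.

\begin{thm}\label{nec}
Suppose that the $\bpat_f$-Neumann problem is Fredholm. Then $F$ has stable valence at $0$, and there is a ball $V$ about $0$ with the following properties.
\begin{enumerate}
\item The set $S$ of points of $\pat D$ at which $F$ has a cluster value in $V$ is polar.
\item Let $\Gamma=\{(z,F(z)):z\in D,\ F(z)\in V\}$. Its closure $\bar\Gamma$ in $\CC^n\times V$ is empty or analytic of pure dimension $n$, and it is finite over $V$. Outside an analytic subset of smaller dimension, $\bar\Gamma$ is a manifold in whose charts $\bar\Gamma\setminus\Gamma$ is polar.
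\end{enumerate}
\end{thm}

We first construct cocycles supported near a given point.

\begin{lem}\label{test}
Let $G:D\to\CC^n$ be holomorphic, and let $a$ be isolated in its fiber. For every small ball $\BB$ about $a$ there is a family of forms $e_a(w)\in\A_c(\BB)$ of degree $n$, holomorphic in $w$ near $G(a)$, such that $\bpat_{w-G}\,e_a(w)=0$ and $e_a(w)=dz$ on a fixed neighborhood of $a$.
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(\CC)$ equal to $1$ near $0$, and put $\chi_j=\chi(g_j-g_j(a))$. If $\supp\chi$ is small, then $\bigcap_j\supp\chi_j$ does not meet $\pat\BB$. For $w$ close to $G(a)$, the forms
$$
\theta_j=\chi_j\,dz_j+\frac{\bpat\chi_j}{w_j-g_j}
$$
are smooth and satisfy $\bpat\theta_j+(w_j-g_j)\,dz_j\wedge\theta_j=0$. Take $e_a(w)=\theta_1\wedge\dots\wedge\theta_n$ on $\BB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Put $\delta_w=\bpat^c_{w-F}=\delta_0+\tau_w$. By Lemma \ref{dual}, $\delta_0$ has closed range and a finite dimensional harmonic space $\NN^*$. Let $m=\dim\NN^n$, and let $K$ be the homotopy for $\delta_0$. Choose $\varepsilon>0$ with $\varepsilon\|K\|<1$, and put $V=\{|w|<\varepsilon\}$. Lemma \ref{hpl} with $b=\tau_w$ gives operators $i_w,p_w,d_w,K_w$ that are holomorphic in $w\in V$.

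\medskip\noindent
\emph{Step 1: every fiber over $V$ has at most $m$ points.}
Let $a_1,\dots,a_N\in F^{-1}(w)$ be distinct. Choose a polynomial map $Q$ with $Q(a_k)=0$ and $Q'(a_k)=I$ for all $k$. For small $s\ne0$, the map $G=F+sQ$ satisfies $G(a_k)=w$ and has invertible derivative at each $a_k$. Also $\sup_D|w-sQ|<\varepsilon$. By Lemma \ref{hpl}, the $n$th cohomology of $\bpat^c_{w-G}=\delta_0+\tau_{w-sQ}$ has dimension at most $m$. Take the cocycles $e_{a_k}(w)$ for $G$ with disjoint supports. Corollary \ref{value}, applied on a small ball about each $a_k$, shows that their classes are linearly independent. So $N\le m$.

In particular $F$ is open on $F^{-1}(V)$. If this set is empty, the theorem is trivial, so we assume that it is not.

\medskip\noindent
\emph{Step 2: $\Gamma$ lies in a finite analytic cover of $V$.}
Multiplication by $z_j$ is a chain map for $\delta_w$. Let $\Pi_j(w,t)$ be the characteristic polynomial of $p_wz_ji_w$ on $\NN^n$. It is monic in $t$ and holomorphic in $w$. By the Cayley--Hamilton theorem, multiplication by $\Pi_j(w,z_j)$ annihilates the $n$th cohomology of $\delta_w$. If $F(a)=w$, then $\Pi_j(w,z_j)e_a(w)$ is therefore exact, where $e_a$ is now formed with $G=F$. Corollary \ref{value} shows that $\Pi_j(w,z_j)$ vanishes at $z=a$. Thus
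$$
\Gamma\subset Y=\{(z,w)\in\CC^n\times V:\ \Pi_j(w,z_j)=0,\ 1\le j\le n\}.
$$

Choose a nowhere dense analytic set $Z\subset V$ outside which each $\Pi_j(w,\cdot)$ has the maximal number of distinct roots and $d_w|_{\NN^n}$ has maximal rank. Over $V\setminus Z$ the set $Y$ is a finite unramified covering. The part of $\Gamma$ over $V\setminus Z$ is an $n$-dimensional submanifold of this covering, so it is open in it. Let $X$ be the union of the connected components of the covering that meet $\Gamma$, and let $\mu$ be the number of sheets of $X$. Let $\Sigma$ be the critical set of the projection $z:X\to\CC^n$. It is analytic and disjoint from $\Gamma$, hence nowhere dense in $X$.

\medskip\noindent
\emph{Step 3: $X\setminus\Gamma$ is polar near each point $(z_0,w_0)\in\bar\Gamma\cap(X\setminus\Sigma)$.}
Choose a polydisc $V'\subset V\setminus Z$ centered at $w_0$ on which $\ker(d_w|_{\NN^n})$ has a holomorphic frame $\{c_k(w)\}$. Near $(z_0,w_0)$, $X$ is the graph of a biholomorphic map $\Phi$. Choose a ball $\BB$ about $z_0$ such that $\Phi$ is defined near $\bar\BB$ and $\Phi(\bar\BB)\subset V'$. The set
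$$
O=\{z\in\BB\cap D:F(z)=\Phi(z)\}
$$
corresponds to $\Gamma$ in this chart. It is nonempty and open, and it is relatively closed in $\BB\cap D$. We must show that $\BB\setminus O$ is polar.

Let $g(w)=\sum_\alpha g_\alpha(w-w_0)^\alpha$ be a holomorphic map from $V'$ to $L^2(D)$. By the Cauchy estimates, for almost every $z$ the series $\sum g_\alpha(z)(w-w_0)^\alpha$ converges to a holomorphic function $g(z,\cdot)$ on $V'$. So we can define
$$
g^\flat(z)=g(z,F(z))\qquad\text{for almost every }z\in F^{-1}(V').
$$
Any two representatives of $g$ that are holomorphic in $w$ agree for almost every $z$, as one sees by using a countable dense set of $w$. Hence $\flat$ is compatible with passing to a smaller polydisc with any center. Moreover, for holomorphic $\varphi$,
\begin{equation}\label{flat}
(\varphi(w)g)^\flat=\varphi(F)g^\flat,\qquad ((w_j-f_j)g)^\flat=0 .
\end{equation}

Put $v_k(w)=i_wc_k(w)$, and let $\gamma_k(w)\,dz$ be its $(n,0)$ part. Then $\gamma_k$ is holomorphic on $V'$ with values in $W^1_0(D)$. The $(n,1)$ part of the equation $\delta_wv_k(w)=0$ reads
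$$
\bpat\gamma_k(w)\wedge dz+\sum_j(w_j-f_j)\,dz_j\wedge v_k^{n-1,1}(w)=0 .
$$
By \eqref{flat},
\begin{equation}\label{CR}
(\pat\gamma_k/\pat\bar z_l)^\flat=0,\qquad 1\le l\le n .
\end{equation}
Define $h_k=\gamma_k^\flat$ on $O$ and $h_k=0$ on $\BB\setminus O$. In terms of the Taylor coefficients $\gamma_{k,\alpha}\in W^1_0(D)$,
\begin{equation}\label{series}
h_k=\sum_\alpha 1_O\,\gamma_{k,\alpha}\,(\Phi-w_0)^\alpha .
\end{equation}

If $u\in W^1_0(D)$, then $1_Ou$ has weak gradient $1_O\nabla u$ on $\BB$, and $\psi1_Ou\in W^1_0(O)$ for every $\psi\in C_c^\infty(\BB)$. For $u\in C_c^\infty(D)$ this holds because $O$ is open and closed in $\BB\cap D$, and the general case follows by approximation. Since $\Phi(\bar\BB)$ is compact in $V'$, the series \eqref{series} converges in $W^1(\BB)$. Now \eqref{CR} gives $\bpat h_k=0$ on all of $\BB$. So $h_k$ agrees almost everywhere with a holomorphic function on $\BB$, which we again call $h_k$. Also $\psi h_k\in W^1_0(O)$ for every $\psi\in C_c^\infty(\BB)$. By (P3), $\BB\setminus O$ lies in the union of $\{h_k=0\}$ and a polar set.

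It remains to find $k$ with $h_k\not\equiv0$. Take $a\in O$. For $w$ near $F(a)$ we have
$$
e_a(w)=i_wp_we_a(w)+\delta_wK_we_a(w),\qquad p_we_a(w)=\sum_k\varphi_k(w)c_k(w),
$$
with $\varphi_k$ holomorphic. The $(n,0)$ part of $\delta_wK_we_a(w)$ is $\tau_{w-F}(K_we_a(w))^{n-1,0}$, which is annihilated by $\flat$. Taking $(n,0)$ parts and applying $\flat$, we get
$$
1=\sum_k\varphi_k(F)\,h_k\qquad\text{near }a .
$$
This completes Step 3.

\medskip\noindent
\emph{Step 4: conclusion.}
Polar sets have empty interior. So by Step 3, $\bar\Gamma\cap(X\setminus\Sigma)$ is open as well as closed in $X\setminus\Sigma$. Removing $\Sigma$ disconnects no component of $X$, and each component meets $\Gamma$. Hence $X\subset\bar\Gamma$, and $X\setminus\Gamma$ is polar in the charts of $X$.

It follows that $\#F^{-1}(w)=\mu$ outside a polar subset of $V$. Since $F$ is open on $F^{-1}(V)$, no point of $V$ has more than $\mu$ preimages. So $F$ has stable valence $\mu$.

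Openness also shows that $\Gamma\cap X$ is dense in $\Gamma$. Therefore $\bar\Gamma$ is the closure of $X$, which is a union of irreducible components of $Y$. This proves (2).

Finally, $S$ is contained in the $z$-projection of $\bar\Gamma\setminus\Gamma$. This set is covered by $Y\cap(\CC^n\times Z)$, $\Sigma$, and $X\setminus(\Sigma\cup\Gamma)$. The first two are analytic of dimension less than $n$. The third is polar, and $z$ is locally biholomorphic near each of its points. So (1) follows from (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $F$ has no zero on $\pat_eD=\pat\tilde D$. By Lemma \ref{remove} we may replace $D$ by $\tilde D$. Proposition \ref{local}(b) then gives the Fredholm property and the cohomology.

Conversely, suppose that the problem is Fredholm and that $F(p)=0$ with $p\in\pat D$. For a small ball $\BB$ about $p$, continuity gives $\BB\cap\pat D\subset S$. By Theorem \ref{nec} and (P2), $\BB\setminus\pat D$ is connected. It meets $D$, so it lies in $D$. Thus $\BB\setminus D$ is polar, and $p\notin\pat_eD$.
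\end{proof}

\section{Dimension computation and the essential spectrum}

\begin{proof}[Proof of Theorem \ref{thmB}]
Conditions (1) and (2) are equivalent by Proposition \ref{bergman}, and (1) implies (3) by Theorem \ref{nec}. Assume (3). By Proposition \ref{finite} and the syzygy theorem, $\MM$ has a minimal resolution by free $\OO_n$-modules of finite ranks $\beta_0,\dots,\beta_n$. By \eqref{tor}, the cohomology has dimension $\beta_{n-k}$ in degree $k\le n$ and vanishes for $k>n$. This proves (1). The alternating sum of the $\beta_j$ is the rank $\mu$ of $\MM$. We also see that
\begin{equation}\label{free}
\HH^*=\HH^n\quad\Longleftrightarrow\quad\HH^{n-1}=0\quad\Longleftrightarrow\quad\MM\text{ is free}.
\end{equation}

To interpret freeness, we may assume $\mu>0$. Let $\hat\Gamma$ be the normalization of $\bar\Gamma$. After shrinking $V$, choose a projective resolution $\pi:M\to\hat\Gamma$ that is an isomorphism over the smooth locus. Let $\sigma:M\to V$ be the induced proper map. By Theorem \ref{nec}(2), $\Gamma$ is an open subset of $M$ whose complement is polar in local charts. The $L^2$ norm of a holomorphic $n$-form does not depend on a metric. So Lemma \ref{remove} identifies $B^0(U_r)\,dz$, for small $r$, with the space of $L^2$ holomorphic $n$-forms on $\sigma^{-1}\{|w|<r\}$. Since $\sigma$ is proper,
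$$
\MM\cong(\sigma_*\Omega^n_M)_0 .
$$

The Grauert--Riemenschneider theorem \cite{GR,Tk} states that $R^j\pi_*\Omega^n_M=0$ for $j>0$. As $\hat\Gamma\to V$ is finite, the same holds for $\sigma$. Relative duality \cite{RRV} gives $R\sigma_*\OO_M\cong R\mathcal Hom(R\sigma_*\Omega^n_M,\Omega^n_V)$. Taking stalks at $0$, we obtain
$$
\bigoplus_{x\in\hat\Gamma,\ x\mapsto0}(R^j\pi_*\OO_M)_x\cong\Ext^j_{\OO_n}(\MM,\OO_n).
$$
By definition, the left side vanishes for all $j>0$ exactly when the singularities over $0$ are rational. The minimal resolution shows that the right side vanishes for all $j>0$ exactly when $\MM$ is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Sufficiency and the formula for $\HH^*$ are contained in Proposition \ref{local}. Suppose that the problem is Fredholm. We may assume $\mu>0$, and we use \eqref{cover} with $E=V\setminus V_0$.

If $D$ is hyperconvex, let $u<0$ be a continuous plurisubharmonic function on $D$ that tends to $0$ at $\pat D$. The function $w\mapsto\max_{F(z)=w}u(z)$ is plurisubharmonic on $V_0$ and extends to $V$ by (P2). By the maximum principle the extension is negative, so it is at most some $-c<0$ near $0$. By density, $u\le-c$ on $U_r$ for small $r$. Thus $U_r$ is relatively compact in $D$.

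Now let $D$ have continuous boundary, and suppose that $z^{(k)}\to p\in\pat D$ with $F(z^{(k)})\to0$. We may assume $F(z^{(k)})\in V_0$. Since $\bar\Gamma$ is finite over $V$, there are small balls $\BB$ about $p$ and $V'$ about $0$ with $\bar\Gamma\cap(\pat\BB\times V')=\emptyset$. We take $\BB$ so small that \eqref{segment} holds on $\bD\cap\bar\BB$. Then $F|_{\BB\cap D}$ is a finite covering over $V'\setminus E$. For small $t>0$ the function
$$
\Psi_t(w)=\max\{-\log\dist(z+t\nu,\pat D):z\in\BB\cap D,\ F(z)=w\}
$$
is plurisubharmonic and bounded on $V'\setminus E$. So it extends to $V'$.

Since $E$ has zero $(2n-1)$-measure, $\bigcup_\theta e^{i\theta}E$ has zero volume. We can therefore choose a small vector $\xi$ and $\eta>0$ such that the compact set
$$
L=\{w+e^{i\theta}\xi:|w|\le\eta,\ \theta\in\mathbb R\}
$$
lies in $V'\setminus E$. As $F^{-1}(L)$ is compact in $D$, we have $\Psi_t\le C$ on $L$ for all small $t$, with $C$ independent of $t$. The sub-mean value inequality gives $\Psi_t(w)\le C$ for $|w|\le\eta$. Letting $t\to0$, we find $\dist(z^{(k)},\pat D)\ge e^{-C}$ for large $k$, a contradiction.

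The formula for $\sigma_e(T_F)$ follows by replacing $F$ with $F-\lambda$.
\end{proof}

\section{Closed range and boundary critical points}

\begin{proof}[Proof of Theorem \ref{thmD}]
Sufficiency follows from Theorem \ref{thmA}. For necessity, suppose that $\bpat_F$ has closed range on $D$ and that $F(p)=0$ with $p\in\pat D$. Choose $\BB$ and $\nu$ as in \eqref{segment}, with $\BB$ so small that $F$ is holomorphic near $\bar\BB$ and has no other zero there. Put $D'=D\cap\BB$. Apply Lemma \ref{homotopy} on $D'$, with $s_j=\bar f_j$ and with $\rho\in C_c^\infty(\BB)$ equal to $1$ near $p$. Followed by extension by zero, $T$ is a bounded chain map from $L^2(D')$ to $L^2(D)$.

First, $\bpat_F$ has closed range on $D'$. Indeed, if $u$ is a limit of exact forms on $D'$, then $Tu$ is a limit of exact forms on $D$. So $Tu$ is exact on $D$, and $u=Tu+\bpat_FRu$ is exact on $D'$.

Let $\HH'$ be the harmonic space on $D'$, with projection $P$. For small $t\in\CC$ put $F_t(z)=F(z+t\nu)$. Lemma \ref{hpl} with $b=\tau_{F_t-F}$ gives holomorphic families $p_t$ and $d_t$, and $(\HH',d_t)$ computes the cohomology of $\bpat_{F_t}$ on $D'$.

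We claim that $d_t\equiv0$. Let $\eta\in\HH'$. For small $t>0$, \eqref{segment} allows us to define
$$
\eta_t(z)=(T\eta)(z+t\nu),\qquad z\in D'.
$$
This form is $\bpat_{F_t}$-closed, so $d_tp_t\eta_t=0$. As $t\to0^+$ we have $\eta_t\to T\eta$ in $L^2(D')$, and hence $p_t\eta_t\to PT\eta=\eta$. If $d_t\not\equiv0$, write $d_t=t^kA+O(|t|^{k+1})$ in operator norm, with $A\neq0$. Then
$$
A\eta=\lim_{t\to0^+}t^{-k}d_tp_t\eta_t=0
$$
for every $\eta$, which is absurd. This proves the claim.

So the cohomology of $\bpat_{F_t}$ on $D'$ is isomorphic to $\HH'$ for all small $t$. The only zero of $F_t$ near $\bar\BB$ is $p-t\nu$. For $t>0$ this point lies outside $\bD$, by \eqref{segment}. The cohomology then vanishes, by Lemma \ref{homotopy} with $\rho=0$. For $t<0$ the point lies in $D'$, and the class of $dz$ is nonzero by Corollary \ref{value}. This is a contradiction.
\end{proof}

\section{Examples}

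\begin{exa}\label{ex1}
\emph{A bounded domain in $\CC^2$ on which $F$ is bounded and $\inf|F|>0$, but the problem is not Fredholm.}

Let $\Omega=\{z\in\CC^2:\operatorname{Re}z_j>0,\ |z_j|<2\}$ and
$$
f=\sum_{j=1}^2\Big(\frac{z_j^{1+i}}{1+i}-z_j\Big),\qquad F=(z_1^i-1,\ z_2^i-1).
$$
The map $F$ is bounded, and $F(t_kz)=F(z)$ for $t_k=e^{-2\pi k}$. Fix a small $\kappa>0$. Then $\{z\in\Omega:|F|\le2\kappa\}$ is a locally finite disjoint union of compact neighborhoods of the points $(t_k,t_l)$, $k,l\ge0$. Each of them is mapped biholomorphically onto a closed ball by $F$. So $D=\{z\in\Omega:|F|>\kappa\}$ is a domain. Let $A$ be the component of $\{\kappa<|F|<2\kappa\}$ that surrounds $(1,1)$. Then $t_kA\subset D$ for $k\ge0$.

Suppose that the problem on $D$ is Fredholm. Put $h=(1+z_1)^{-2}(1+z_2)^{-2}$ and $h_k(z)=t_k^{-2}h(z/t_k)$. The cocycles $h_k\,dz$ are bounded in $L^2(D)$ and tend weakly to $0$. Since $P$ has finite rank, $P(h_kdz)\to0$ in norm. Let $\alpha_kdz_1+\beta_kdz_2$ be the $(1,0)$ part of $K(h_kdz)$. Then $\alpha_k,\beta_k,\bpat\alpha_k,\bpat\beta_k$ are bounded in $L^2(D)$, and
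$$
\|h_k-f_1\beta_k+f_2\alpha_k\|\to0 .
$$
The functions $t_k^2\alpha_k(t_kz)$ and $t_k^2\beta_k(t_kz)$ are bounded in $L^2(A)$, and their $\bpat$-derivatives have norm $O(t_k)$. Along a subsequence they converge weakly to holomorphic functions $\alpha,\beta$ on $A$ with $h=f_1\beta-f_2\alpha$. By Hartogs' theorem this identity extends to $(1,1)$, where $F=0$ and $h\ne0$. This is a contradiction.
\end{exa}

\begin{exa}\label{ex2}
\emph{A Fredholm problem on a bounded pseudoconvex domain in $\CC^3$ with $\HH^2\ne0$.}

On $\CC^*\times\CC^2$ let
$$
f=\frac{z_1^2}2+\frac{z_2^4+z_3^4}{4z_1},\qquad
F=\Big(z_1-\frac{z_2^4+z_3^4}{4z_1^2},\ \frac{z_2^3}{z_1},\ \frac{z_3^3}{z_1}\Big),
$$
and let $D=\{|F|<1\}$. This set is pseudoconvex. The maps $z\mapsto(t^4z_1,t^3z_2,t^3z_3)$, $0<t\le1$, multiply the components of $F$ by $t^4,t^5,t^5$. They preserve $D$, and for small $t$ they move any given compact subset of $\CC^*\times\CC^2$ into $D$. So $D$ is connected, and $0$ is a cluster value of $F$ at $0\in\pat D$.

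For $z_1\ne0$ the equation $F(z)=w$ is equivalent to
$$
z_1^2=w_1z_1+\tfrac14(w_2z_2+w_3z_3),\qquad z_2^3=w_2z_1,\qquad z_3^3=w_3z_1 .
$$
For bounded $w$ the solutions of this system in $\CC^3$ are bounded. Hence $D$ is bounded and all fibers of $F$ are finite. Since $F$ is rational, the number of preimages equals a constant $\mu$ outside a proper algebraic set. Since $F$ is open, this number never exceeds $\mu$. By Theorem \ref{thmB} the problem is Fredholm.

Let $h=z_1^{-2}$. For each $r$ there is $c>0$ such that $U_r$ contains
$$
\{0<|z_1|<c,\ |z_2|<c|z_1|^{1/2},\ |z_3|<c|z_1|^{1/2}\}.
$$
The integral of $|h|^2$ over this set diverges, so $h\notin\MM$.

On the other hand, $|z_2|^3<|z_1|$ and $|z_2^4+z_3^4|\le C|z_1|^2$ on $D$. For fixed $z_1$ and $z_2\ne0$, the second inequality confines $z_3$ to four discs of radius $C'|z_1|^2/|z_2|^3$. Therefore, with $R=\sup_D|z_1|$,
$$
\int_D|f_2h|^2=\int_D\frac{|z_2|^6}{|z_1|^6}\le C''\int_{|z_2|^3<|z_1|<R}|z_1|^{-2}=\pi C''\int_{|z_1|<R}|z_1|^{-4/3}<\infty .
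$$
So $f_2h\in\MM$, and by symmetry $f_3h\in\MM$. If $\MM$ were free, the relation $w_3\cdot(f_2h)=w_2\cdot(f_3h)$ would give $f_2h\in w_2\MM$, that is, $h\in\MM$. So $\MM$ is not free, and $\HH^2\ne0$ by \eqref{free}.
\end{exa}

\begin{exa}\label{ex3}
\emph{The decomposition \eqref{hodge} can hold with an isolated critical point on $\pat_eD$.}

Let $D=\{|z_1|<|z_2|<1\}$ be the Hartogs triangle and let $f=(z_1^2+z_2^2)/2$. Then $\pat f=z_2\theta$, where $\theta=dz_2+(z_1/z_2)\,dz_1$. The change of frame from $dz_1,dz_2$ to $dz_1,\theta$ is holomorphic and bounded, with bounded inverse. In the new frame, $(B^*(D),\pat f\wedge)$ is a direct sum of two shifted copies of $z_2:B^0(D)\to B^0(D)$.

The unitary map $h\mapsto\zeta_2h(\zeta_1\zeta_2,\zeta_2)$ identifies this operator with multiplication by $\zeta_2$ on the Bergman space of the bidisc. Its range is closed and has infinite codimension. By Proposition \ref{bergman}, the decomposition \eqref{hodge} holds and $\dim\HH^*=\infty$.
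\end{exa}

\end{document}
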